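\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\sM}{\mathsf M}
\newcommand{\sK}{\mathsf K}
\newcommand{\sw}{\mathsf w}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\title{A stability threshold of exponent $1/6$ for 2D MHD equations around Couette flow}
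\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Sobolev perturbations of the Couette flow $(y,0)$ in a constant magnetic field $(\beta,0)$, $\beta\neq0$, on $\mathbb T\times\mathbb R$. When the viscosity $\nu$ and the resistivity $\mu$ are comparable, we prove stability, enhanced dissipation and inviscid damping for data of size $\nu^{1/6}$. The best previous exponent was $1/3$. More generally, if $\lambda=\min\{\nu,\mu\}$ is bounded below by a power of $\kappa=\max\{\nu,\mu\}$, we obtain the threshold $\min\{(\lambda/\kappa)^{1/2},\lambda^{1/4}\kappa^{-1/12}\}$. This improves the thresholds in \cite{WZ24,K25,WYZ26}.
\end{abstract}

\section{Introduction}
We study the system
\begin{equation}\label{mhd}
\left\{\begin{array}{l}
\p_tU+U\cdot\nabla U-B\cdot\nabla B+\nabla\Pi=\nu\Delta U,\\
\p_tB+U\cdot\nabla B-B\cdot\nabla U=\mu\Delta B,\\
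\nabla\cdot U=\nabla\cdot B=0
\end{array}\right.
\end{equation}
on $\mathbb T\times\mathbb R$, near the steady state $U=(y,0)$, $B=(\beta,0)$. With $\nabla^\perp=(\p_y,-\p_x)$, put
\begin{gather*}
u=U-(y,0),\quad b=B-(\beta,0),\quad\omega=\nabla^\perp\cdot u,\quad j=\nabla^\perp\cdot b,\\
\lambda=\min\{\nu,\mu\},\qquad\kappa=\max\{\nu,\mu\}.
\end{gather*}
The question, in the spirit of \cite{BGM17}, is the following.

\textbf{Stability threshold}: How small can $\gamma$ be if, for some $N$,
\[
\|(u^{in},b^{in})\|_{H^N}\ll\lambda^\gamma\ \Rightarrow\ \text{stability}?
\]

For the 2D Navier--Stokes equations, the exponent $1/2$ of Bedrossian, Vicol and Wang \cite{BVW18} was lowered to $1/3$ by Masmoudi and Zhao \cite{MZ22} and by Wei and Zhang \cite{WZ23}. The value $1/3$ is the scale at which echoes become effective before the dissipation time $\nu^{-1/3}$.

For MHD, the first threshold is due to Liss \cite{L20}, in three dimensions. In two dimensions, Chen and Zi \cite{CZ24} obtained $5/6+$ for $\nu=\mu$, and Dolce \cite{D24} obtained $2/3$ for $\mu^3\lesssim\nu\le\mu$. Further results are in \cite{K24,JRW25}. For $|\beta|>1/2$, Wang and Zhang \cite{WZ24} proved stability at size $\lambda^{1/2}$ if $\kappa^3\le\lambda$, at size $\nu^{1/2}\mu^{1/3}$ if $\nu\le\mu^3$, and at size $\nu^{-1}\mu^{5/6}$ if $\mu\le\nu^3$. Knobel \cite{K25} reached $\lambda^{1/3}|\log\lambda|^{-1-r}$, $r>0$, for $\kappa^3\le\lambda$ and any $\beta\ne0$. Wu, Yu and Zhu \cite{WYZ26} removed the logarithm when $|\beta|\ge(\nu+\mu)/(3\sqrt{\nu\mu})$.

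We show that the magnetic field allows much larger data than the echo scale suggests.

\begin{theorem}\label{main}
Let $\beta\ne0$, $K\ge1$, and let $m\ge2$ be an integer. There exist $N=N(K,m)$ and $\epsilon_0=\epsilon_0(\beta,K,m)>0$ with the following property. Suppose that $0<\kappa^K\le\lambda\le\kappa\le1$, and that the divergence-free data satisfy
\begin{equation}\label{small}
\|(u^{in},b^{in})\|_{H^N}=\epsilon\le\epsilon_0\min\big\{(\lambda/\kappa)^{1/2},\ \lambda^{1/4}\kappa^{-1/12}\big\}.
\end{equation}
Then the solution is global and, with constants depending only on $\beta,K,m$,
\begin{subequations}\label{est}
\begin{align}
&\|(u,b)(t)\|_{L^2\cap L^\infty}+\|(\omega_0,j_0)(t)\|_{L^2}\lesssim\epsilon,\label{esta}\\
&\|(u^1_{\ne},b^1_{\ne})\|_{L^2}+\la t\ra\|(u^2,b^2)\|_{L^2}+\la t\ra^{-1}\|(\omega_{\ne},j_{\ne})\|_{L^2}\lesssim\epsilon e^{-\lambda^{1/3}t/4},\label{estb}\\
&\|(u,b)(t,x+yt,y)\|_{H^m}\lesssim\epsilon\big(1+(\epsilon t)^me^{-\lambda^{1/3}t/4}\big).\label{estc}
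\end{align}
\end{subequations}
Here $f_0$ is the average of $f$ in $x$ and $f_{\ne}=f-f_0$. In particular, for $\nu=\mu$ the condition is $\epsilon\le\epsilon_0\nu^{1/6}$.
\end{theorem}

\begin{remark}
If $\lambda=\kappa^a$, then \eqref{small} reads $\epsilon\le\epsilon_0\lambda^\gamma$ with
\[
\gamma=\max\Big\{\frac14-\frac1{12a},\ \frac12-\frac1{2a}\Big\}.
\]
Thus $\gamma=1/6$ for $a=1$, $\gamma<1/3$ for $a<3$, $\gamma=1/3$ for $a=3$, and $\gamma<1/2$ always. So the threshold is larger than those of \cite{WZ24,K25} on the whole range $\kappa^3\le\lambda$. It is also larger than the other two thresholds of \cite{WZ24} when $\lambda\ge\kappa^K$. For fixed $\beta$, the hypothesis of \cite{WYZ26} forces $\nu\approx\mu$. There we get $\nu^{1/6}$, by taking $K=2$ for small $\kappa$ and using Lemma \ref{long} otherwise.
\end{remark}

\begin{remark}
Unlike the results quoted above, ours controls fewer derivatives than it assumes. We do not compute $N$, and our constants are not uniform in $\beta$. The factor $(\epsilon t)^m$ in \eqref{estc} comes from the mean flow, which shifts phases by $\epsilon t$. The right side of \eqref{estc} is $O(\epsilon)$ when $\epsilon\le\lambda^{1/3}$. We do not prove that $1/6$, or the dependence on $\lambda/\kappa$, is optimal.
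\end{remark}

\noindent\textbf{Idea of the proof}: The solution consists essentially of two Alfv\'en waves of size $\epsilon$ and gradient $\epsilon t$. Above the scale $\kappa^{1/3}$ this gradient becomes large, and it is the source of echoes. We construct the waves to high accuracy, and linearize around them in coordinates that straighten their magnetic field lines. In these coordinates the ideal part of the linearized system is Hamiltonian, and it differs from the Couette one by coefficients of size $\epsilon$ rather than $\epsilon t$. Its only resonant three-wave interaction vanishes at leading order. A corrected energy therefore grows at a rate of about $\epsilon^2$, which is acceptable up to the dissipation time if $\epsilon^2\kappa^{-1/3}\lesssim1$.

Several ingredients have precedents. The flux function is used as a coordinate for MHD boundary layers by Liu, Xie and Yang \cite{LXY19}. Our symmetric variables reduce at the Couette flow to variants of those in \cite{D24,K24}. Alfv\'en oscillations are exploited in \cite{L20}, and through a cubic energy correction in \cite{WYZ26}. Modified energies for quasilinear normal forms appear in \cite{HITW15}. Our Fourier weights are of the type used in \cite{BGM17,BVW18}, and the combination of a high-order approximate solution with a lossy linear bound follows Grenier \cite{G00}.

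\section{Preliminary}
\subsection{Notation}
Changing the sign of $B$, we assume $\beta>0$. We write $\|\cdot\|$ for the $L^2$ norm, $P_k$ for the projection on the $k$-th mode in $x$, $P_{\ne}=1-P_0$, and $\cX^m=H^m\times H^{m+1}$. Frequencies are denoted $(k,\ell)$. For $k\ne0$ we set
\[
s=-\ell/k,\qquad\Gamma=\la s\ra^{-1},
\]
and $\Gamma=s\Gamma^2=0$ for $k=0$. The Couette transport increases $s$ at unit speed. Let
\[
L=\log(1/\kappa),\quad t_0=\kappa^{-1/20},\quad T=(AL/\kappa)^{1/3},\quad\varrho(t)=\epsilon(\kappa^{1/6}+t_0/t).
\]
The constants are chosen in this order: $M$ large in terms of $m$; $A=12(KM+m)$; $N$ large; $\kappa_0$ small; $\epsilon_0$ small. Constants in $\lesssim$ are independent of $\nu,\mu,\epsilon,\epsilon_0,t$. The symbol $\lessapprox$ allows in addition a power of $L$.

Except in Lemma \ref{long}, and at the start of the proof of Theorem \ref{main}, we assume \eqref{small} and $\kappa\le\kappa_0$. Then for $t\in[t_0,T]$,
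\begin{equation}\label{scales}
\begin{gathered}
\epsilon\le\epsilon_0\kappa^{1/6},\qquad\epsilon t_0^3\le\epsilon_0,\qquad T\le\kappa^{-1/2},\qquad\kappa t^2+\kappa^{1/3}\lessapprox t^{-1},\\
\epsilon^2\le\varrho\lesssim\epsilon,\qquad\int_{t_0}^T\varrho\,dt\lesssim\epsilon_0L.
\end{gathered}
\end{equation}

Several classes below are defined by bounds on derivatives or commutators up to a large finite order $n$. Each step of the proof uses finitely many more derivatives than it returns, and the number of steps is bounded in terms of $K$ and $m$. The orders can therefore be fixed backwards from the conclusion. This determines $N$, and we do not track them.

\subsection{Admissible backgrounds}
Let $\bar u(y),\bar b(y)$ satisfy $\|(\bar u-y,\bar b-\beta)\|_{H^n}\lesssim\epsilon$. Let $\bar\phi'=\bar b$ and $\bar D=\p_t+\bar u\p_x$. We write $f\in\cS(\rho)$ if $f$ and its iterated derivatives along $\bar D$, $\p_x$, $t^{-1}\p_y$ are pointwise $\lesssim\rho(t)$ on $[t_0,T]$.

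For $U=\nabla^\perp\psi$ and $B=\nabla^\perp\phi$, put $\Omega=\Delta\psi$, $J=\Delta\phi$ and
\[
R_\phi=\p_t\phi+U\cdot\nabla\phi-\mu J,\qquad R_\Omega=\p_t\Omega+U\cdot\nabla\Omega-B\cdot\nabla J-\nu\Delta\Omega.
\]
We call $(U,\phi)$ \emph{admissible} if the following hold.
\begin{itemize}
\item[(H1)] $U^1\pm B^1=\bar u\pm\bar b+W^\pm+\cS(\varrho)$, where $W^\pm\in\cS(\epsilon)$ has zero mean in $x$ and $(\bar D\mp\beta\p_x)W^\pm\in\cS(\varrho)$.
\item[(H2)] $U^2,B^2\in\cS(\epsilon/t)$ and $\phi-\bar\phi\in\cS(\varrho)$.
\item[(H3)] $R_\phi,R_\Omega\in\cS(\epsilon\lambda)$.
\end{itemize}

\subsection{Reformulation of the equations}
\textbf{Change of independent variables}: Suppose $B^1\approx\beta$. Define $q$ by $\phi=F(q)$, where $F=\bar\phi\circ\bar u^{-1}$, and write $y=h(t,x,q)$. With $\beta_*=F'(q)$,
\[
H:=h_q=\beta_*/B^1,\qquad h_x=B^2/B^1.
\]
In the coordinates $(t,x,q)$ we write $\nabla=(\p_x,\p_q)$ and $D=\p_t+q\p_x$. For $r,p\in\mathbb R^2$ let
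\[
G(r)=\begin{pmatrix}r_2&-r_1\\-r_1&(1+r_1^2)/r_2\end{pmatrix},\qquad\cF(r,p,\beta_*)=\tfrac12G(r)p\cdot p-\tfrac12\beta_*^2G_{22}(r).
\]
Then $H\Delta_{x,y}=\nabla\cdot G(\nabla h)\nabla$. Since $G(r)r=e_2$, for every $\alpha\in\mathbb R$,
\begin{equation}\label{gal}
\cF(r,p+\alpha r,\beta_*)=\cF(r,p,\beta_*)+\alpha p_2+\tfrac12\alpha^2r_2.
\end{equation}

\noindent\textbf{Change of dependent variables}: Set
\[
p=\nabla\psi-q\nabla h=\big(-U^2+(U^1-q)h_x,\ H(U^1-q)\big),\quad\varpi=H\Omega,\quad\cJ=H(\mu J+R_\phi)/\beta_*.
\]

\begin{lemma}\label{flux}
With $\cF$ evaluated at $(\nabla h,p,\beta_*)$, we have $\varpi=1+\nabla\cdot\cF_p$ and
\begin{equation}\label{fluxeq}
\begin{aligned}
Dh&=-p_1-\cJ,\\
D\varpi&=\p_x(\nabla\cdot\cF_r-\cF_{p_2})+\nu\nabla\cdot G\nabla\Omega-\p_q(\cJ\Omega)+HR_\Omega.
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
First, $\varpi=\nabla\cdot G\nabla\psi=\nabla\cdot(Gp+qe_2)$. The material derivative becomes $\p_t+U^1\p_x+H^{-1}\cJ\p_q$, and $B\cdot\nabla_{x,y}$ becomes $H^{-1}\beta_*\p_x$. Applying the former to $y$ gives $h_t=-\psi_x-\cJ$. This is the first equation, and it implies $H_t+(U^1H)_x+\cJ_q=0$. Hence
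\[
\varpi_t=\p_x(\beta_*J-U^1\varpi)+\nu\nabla\cdot G\nabla\Omega-\p_q(\cJ\Omega)+HR_\Omega.
\]
Next, $\cF(\nabla h,\nabla\psi,\beta_*)\,dx\,dq=\frac12(|U|^2-|B|^2)\,dx\,dy$. Vary $h$ by a compactly supported $\zeta$, keeping $\psi(x,q)$ fixed. The Eulerian variations of $\psi$ and $\phi$ are $-U^1\zeta$ and $-B^1\zeta$, so
\[
\beta_*J-U^1\varpi=\nabla\cdot\big[\cF_r(\nabla h,\nabla\psi,\beta_*)\big].
\]
By \eqref{gal}, the bracket equals $\cF_r-q\cF_p-\frac12q^2e_2$, evaluated at $(\nabla h,p,\beta_*)$. Its divergence is $\nabla\cdot\cF_r-\cF_{p_2}-q\varpi$.
\end{proof}

\begin{lemma}\label{coef}
Let $(U,\phi)$ be admissible. Functions in $\cS(\rho)$ obey the same bounds along the vector fields $D,\p_x,t^{-1}\p_q$ of the new coordinates. Moreover $\Omega-1\in\cS(\epsilon t)$, $\cJ\in\cS(\mu\epsilon t)$, and
\[
c:=(\nabla h-e_2,\ p,\ \beta_*-\beta)=c^0+c^++c^-+\cS(\varrho).
\]
Here $c^0=c^0(q)$ has $\|c^0\|_{H^n}\lesssim\epsilon$, and $c^\pm=\alpha^\pm(\mp\beta^{-1}e_2,e_2,0)$. The scalar $\alpha^\pm\in\cS(\epsilon)$ has zero mean in $x$ at fixed $q$, and $(D\mp\beta\p_x)\alpha^\pm\in\cS(\varrho)$.
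\end{lemma}
\begin{proof}
Let $y_*=\bar u^{-1}(q)=\bar\phi^{-1}(\phi)$, so that $\beta_*=(\bar b/\bar u')(y_*)$. By (H2), $y_*-y\in\cS(\varrho)$ and $h_x\in\cS(\epsilon/t)$. By (H1),
\[
H=\frac1{\bar u'(y_*)}-\frac{W^+-W^-}{2\beta}+\cS(\varrho),\qquad U^1-q=\frac{W^++W^-}2+\cS(\varrho).
\]
The bounds on $\Omega$ and $\cJ$ follow from (H1)--(H3). Since $\mu t^2\le1$, both $p_1$ and $Dh=-p_1-\cJ$ lie in $\cS(\epsilon/t)$. In the original coordinates,
\[
\p_x|_q=\p_x+h_x\p_y,\qquad\p_q=H\p_y,\qquad D=\bar D+(q-\bar u(y))\p_x+(Dh)\p_y.
\]
So the new vector fields differ from the old ones by $\cS(\epsilon)\p_x+\cS(\epsilon)t^{-1}\p_y$. Now take
\[
c^0=\big((1/\bar u'-1)e_2,\ 0,\ \bar b/\bar u'-\beta\big)(y_*),\qquad\alpha^\pm=\tfrac12\p_x|_q(\p_x^{-1}W^\pm)=\tfrac12W^\pm+\cS(\epsilon^2).\qedhere
\]
\end{proof}

\section{Linear Problem}
For divergence-free $v$, the linearization of \eqref{mhd} at $(U,\phi)$ is
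\begin{equation}\label{lin}
\left\{\begin{array}{l}
\p_tv+U\cdot\nabla v+v\cdot\nabla U-B\cdot\nabla\nabla^\perp\varphi-\nabla^\perp\varphi\cdot\nabla B+\nabla\pi=\nu\Delta v,\\
\p_t\varphi+U\cdot\nabla\varphi+v\cdot\nabla\phi=\mu\Delta\varphi.
\end{array}\right.
\end{equation}

\begin{proposition}\label{linear}
Let $(U,\phi)$ be admissible. If $\epsilon_0$ is small, then for $t_0\le t_1\le T$ every solution of \eqref{lin} satisfies
\[
\|(v,\varphi)\|_{L^2(t_1,T;\cX^0)}\lesssim\lambda^{-3}\|(v,\varphi)(t_1)\|_{\cX^0}.
\]
\end{proposition}

By density we may take smooth data. In the rest of this section we work in the coordinates $(t,x,q)$, and $\Delta=\p_x^2+\p_q^2$.

Write $\mathsf A\in\Op(\rho)$ if the operator $\mathsf A(t)$ and its iterated commutators with $D,\p_x,t^{-1}\p_q$ have norm $\lesssim\rho(t)$ on $L^2$. Put $\mathsf A'=[D,\mathsf A]$; on Fourier multipliers this is $\p_s$. We have $\Op(\rho_1)\Op(\rho_2)\subset\Op(\rho_1\rho_2)$, and Neumann series of small elements converge in these classes. Also
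\begin{equation}\label{decay}
\|P_k\mathsf AP_{k'}\|\lesssim\rho\la k-k'\ra^{-n}.
\end{equation}
We sum such bounds by Schur's test, using $|k'|\le2|k|\la k-k'\ra$ for $k\ne0$. Multiplication by an element of $\cS(\rho)$ is in $\Op(\rho)$. The multipliers
\[
\cR=\nabla|\nabla|^{-1},\qquad\sK=|\nabla|^{-1}P_{\ne}
\]
are in $\Op(1)$, and their $s$-derivatives are $O(\Gamma)$. The symbol of $\sK$ is $\Gamma/|k|$, and $\cR$ is an isometry of $L^2$ onto the space of $L^2$ gradients.

\subsection{Symmetric variables}
Let $v=\nabla^\perp_{x,y}\psi_v$. Apply Lemma \ref{flux} to $(\psi+\delta\psi_v,\phi+\delta\varphi)$, with $F$ fixed. A dot denotes the derivative at $\delta=0$, at fixed $(t,x,q)$. Then
\begin{equation}\label{zeta}
\zeta:=\dot h=-\varphi/B^1,\qquad\dot p=\nabla\big(\psi_v+(U^1-q)\zeta\big)+\zeta e_2.
\end{equation}
Our unknown is $a=(a_1,a_2)$, with
\begin{equation}\label{defa}
a_1=|\nabla|^{-1}\dot\varpi=-\cR^*(\cF_{pp}\dot p+\cF_{pr}\nabla\zeta),\qquad a_2=\beta|\nabla|\zeta.
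\end{equation}
Thus $\nabla\zeta=\beta^{-1}\cR a_2$ and $\zeta_{\ne}=\beta^{-1}\sK a_2$. Since $\zeta_0e_2$ is a gradient, $\dot p=\cR g+\zeta_{\ne}e_2$ for some $g\in L^2$. As $\cF_{pp}=G=I+O(\epsilon)$, the relation \eqref{defa} determines $g$ boundedly from $a$. With \eqref{zeta}, this gives
\begin{equation}\label{equiv}
T^{-1}\|(v,\varphi)\|_{\cX^0}\lesssim\|a\|+\|\zeta_0\|\lesssim T\|(v,\varphi)\|_{\cX^0}.
\end{equation}

Let $\cF''$ be the Hessian in $(r,p)$ at the background, and define the quadratic form
\[
\mathcal H(a)=\max_{g\in L^2}\Big\{-\la a_1,g\ra-\frac12\int\cF''\big[(\nabla\zeta,\ \cR g+\zeta_{\ne}e_2)\big]^2\Big\}.
\]
By \eqref{defa}, the maximizer is the $g$ above. Hence
\[
\frac{\delta\mathcal H}{\delta a_1}=-g,\qquad\frac{\delta\mathcal H}{\delta a_2}=-\beta^{-1}(\cR^*\dot\cF_r+\sK\dot\cF_{p_2}).
\]
Since $|\nabla|'=s\Gamma^2|\nabla|$, linearizing \eqref{fluxeq} gives
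\[
Da_1=\beta\p_x\frac{\delta\mathcal H}{\delta a_2}-s\Gamma^2a_1+\mathcal D_1,\qquad Da_2=\beta\p_x\frac{\delta\mathcal H}{\delta a_1}+s\Gamma^2a_2+\mathcal D_2,
\]
where $\mathcal D$ collects the dissipative and residual terms.

When $c=0$, we have $\cF''[(\nabla\zeta,\dot p)]^2=|\dot p|^2-\beta^2|\nabla\zeta|^2$. The form $\mathcal H$ and the pair $(\nabla\zeta,\dot p)$ then become
\begin{align*}
\mathcal H_0(a)&=\tfrac12\|a\|^2+\la\cR_2a_1,\zeta_{\ne}\ra-\tfrac12\|\Gamma\zeta_{\ne}\|^2,\\
\mathsf Ta&=\big(\beta^{-1}\cR a_2,\ -\cR a_1+\beta^{-1}(1-\cR\cR^*)e_2\sK a_2\big).
\end{align*}
The middle term of $\mathcal H_0$ cancels exactly the two terms containing $s\Gamma^2$. Define the symmetric operator $\sM$ by $\mathcal H-\mathcal H_0=\frac12\la\sM a,a\ra$. We arrive at
\begin{equation}\label{aeq}
Da=\beta\sigma\p_x(1+\sM_0+\sM)a+\mathcal D,\qquad\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\sM_0=\begin{pmatrix}0&0\\0&-\beta^{-2}\Gamma^2\sK^2\end{pmatrix}.
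\end{equation}

Expand $(\cR^*G\cR)^{-1}$ in a Neumann series. Lemma \ref{coef} shows that $\sM\in\Op(\epsilon)$. To first order in $c$, a maximum varies as the function being maximized, so
\begin{equation}\label{M1}
\sM=\sum_{\varsigma\in\{0,+,-\}}\sM^\varsigma+\Op(\varrho),\qquad\la\sM^\varsigma a,a\ra=-\int\cF'''[c^\varsigma,\mathsf Ta,\mathsf Ta].
\end{equation}
Here $\cF'''$ is taken at $(e_2,0,\beta)$.

Let $\pi_\pm$ be the eigenprojections of $\sigma$. The key cancellation is the following.

\begin{lemma}\label{null}
For $\varsigma=\pm$, we have $\pi_\varsigma\sM^\varsigma\pi_\varsigma=\sK\,\Op(\epsilon)+\Op(\epsilon)\,\sK$.
\end{lemma}
\begin{proof}
Since $\cF(r,\varsigma\beta e_2,\beta)=0$, \eqref{gal} shows that $r\mapsto\cF(r,\varsigma\beta(e_2-r),\beta)$ is affine. So $\cF'''$ vanishes on any three vectors of the form $(r,-\varsigma\beta r,0)$. The vector $c^\varsigma$ has this form. If $a_1=\varsigma a_2$, so does $\mathsf Ta$, apart from its term containing $\sK$.
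\end{proof}

We now compute $\mathcal D$. By \eqref{lin}, the Eulerian variations of the residuals vanish. Hence $(HR)^{\displaystyle\cdot}=\p_q(\zeta R)$ for $R=R_\phi,R_\Omega$, and
\[
\mathcal D_1=-\cR^*\big[\nu G\nabla\dot\Omega+\nu\dot G\nabla\Omega+(\zeta R_\Omega-\dot\cJ\Omega-\cJ\dot\Omega)e_2\big],\qquad\mathcal D_2=-\beta|\nabla|\dot\cJ.
\]
Here $\dot\Omega=H^{-1}(|\nabla|a_1-\Omega\zeta_q)$ and $\dot G\in\cS(1)\nabla\zeta$. Also $HJ=\nabla\cdot(\beta_*Ge_2)$ and $\dot Ge_2=-\nabla\zeta+\cS(\epsilon)\nabla\zeta$, so
\begin{equation}\label{Jdot}
\dot\cJ=-\mu\Delta\zeta+\mu\cS(\epsilon)\nabla^2\zeta+\mu\cS(\epsilon t)(\nabla\zeta,\zeta).
\end{equation}
Insert Lemma \ref{coef} and (H3), recalling that a derivative of a coefficient costs at most $t$. For a bounded Fourier multiplier $\mathsf b$, we get
\begin{equation}\label{diss}
\begin{aligned}
\mathcal D={}&(\nu\Delta a_1+\kappa\mathsf b\cdot\nabla a_2,\ \mu\Delta a_2)+\nabla\cdot\Op(\epsilon)(\nu\nabla a_1,\mu\nabla a_2)\\
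&+\kappa\Op(\epsilon t)\nabla a+\kappa\Op(\epsilon t^2)(a,\zeta_0).
\end{aligned}
\end{equation}
Finally, $\dot p_1$ has zero mean, so $\p_t\zeta_0=-P_0\dot\cJ$.

\subsection{The corrected energy}
In this subsection operators act on functions with zero mean in $x$, and $\sM$ means $P_{\ne}\sM P_{\ne}$. We write $2\Re\mathsf A=\mathsf A+\mathsf A^*$. On $|\p_x|^{-1/2}a_{\ne}$, the ideal part of \eqref{aeq} acts by
\[
\cA=\cA_0+\cA_1,\qquad\cA_0=\beta\sigma\p_x(1+\sM_0),\qquad\cA_1=\beta\sigma\p_x|\p_x|^{-1/2}\sM|\p_x|^{1/2}.
\]

\begin{lemma}\label{sym}
There is a symmetric operator $S=S_0+\Op(\epsilon)$, with $S_0\approx1$ a diagonal Fourier multiplier, such that
\[
\mathcal L(S):=S'+2\Re(S\cA)\le C\varrho.
\]
\end{lemma}
\begin{proof}
Call $\mathsf E$ an \emph{error} if
\[
|\la\mathsf Ef,f\ra|\lesssim\epsilon\|\sK f\|\|f\|+\varrho\|f\|^2.
\]
As $\epsilon^2\le\varrho$, it suffices to make $\mathcal L(S)\le-\sw\sK^2$ up to errors, for some multiplier $\sw\approx1$. We take $S=S_0+S_1+S_2$.

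\textbf{Step 1. The Couette part.} Let $\sw=\exp(-C_1k^{-2}\arctan s)$. Then $\sw'=-C_1\sK^2\sw$ and $\sw-1=O(k^{-2})$. Put $S_0=\sw(1+\sM_0)$ if $\beta^2k^2\ge2$, and $S_0=\sw$ otherwise.

In the first case $S_0\cA_0$ is skew and $\sM_0'=O(\sK^2)$. In the second case $k$ is bounded, so $k\sM_0=O(\sK^2)$. For $C_1$ large, therefore,
\[
S_0'+2\Re(S_0\cA_0)\le-\sw\sK^2.
\]
Since $S_0-\sw=O(\sK^2)$, the operator $(S_0-\sw)\cA_1$ is an error. So is $\Op(\epsilon)\sigma\p_x\sM_0$.

\textbf{Step 2. The principal part.} The spectrum of $\mathcal B=\sigma(1+\sM)$ lies within $O(\epsilon)$ of $\{\pm1\}$. Define
\[
1+S_1=\sigma\sgn(\mathcal B)
\]
by Cauchy integrals around $\pm1$. Since $\mathcal B^*=\sigma\mathcal B\sigma$, both $1+S_1$ and $(1+S_1)\mathcal B$ are symmetric. Expanding the resolvent gives
\[
S_1=\pi_+\sM\pi_-+\pi_-\sM\pi_++\Op(\epsilon^2).
\]
By \eqref{decay}, $\beta\sigma\p_x+\cA_1=\beta\mathcal B\p_x+\mathcal C$, where $\mathcal C\in\Op(\epsilon)$ is linear in $\sM$. Thus
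\[
S_1'+2\Re\big[(1+S_1)(\beta\sigma\p_x+\cA_1)\big]=S_1'-\beta[\p_x,(1+S_1)\mathcal B]+2\Re\big[(1+S_1)\mathcal C\big].
\]
The right side contains no unbounded operator. Up to $\Op(\varrho)$, it therefore equals its part linear in the $\sM^\varsigma$ of \eqref{M1}. The same holds for $(\sw-1)\cA_1$.

Hence, up to errors, $\mathcal L(S_0+S_1)$ is at most $-\sw\sK^2$ plus the sum of the blocks
\begin{equation}\label{block}
\mathsf e=i\beta|kk'|^{1/2}\big(\tau\sgn(k)\,\sw\mathsf m-\tau'\sgn(k')\,\mathsf m\sw\big)+\mathbf 1_{\tau\ne\tau'}\big(\mathsf m'+i\beta(\tau'k'-\tau k)\mathsf m\big).
\end{equation}
Here $\mathsf m=\pi_\tau P_k\sM^\varsigma P_{k'}\pi_{\tau'}$, with $k,k'\ne0$, $\tau,\tau'=\pm$ and $\varsigma\in\{0,\pm\}$. Put $l=k-k'$. Only $l=0$ occurs for $\varsigma=0$, and only $l\ne0$ for $\varsigma=\pm$.

We claim that
\begin{equation}\label{ebound}
\|\mathsf e\|\lesssim\epsilon\la l\ra^{-n}\quad(\tau\ne\tau'),\qquad\|\mathsf e\|\lesssim\epsilon\la l\ra^{-n}|k|^{-1}\quad(\tau=\tau').
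\end{equation}
The terms containing $\sw-1$ obey the second bound. For $\tau\ne\tau'$, the remaining terms are controlled by
\[
\big|(\sgn k+\sgn k')|kk'|^{1/2}-(k+k')\big|\le|l|.
\]
For $\tau=\tau'$, they vanish unless $kk'<0$, and then $|k|,|k'|\le|l|$. This proves \eqref{ebound}.

By Lemma \ref{coef}, $Dc^\varsigma=\varsigma\beta\p_xc^\varsigma+\cS(\varrho)$. Also, the $s$-derivatives of $\mathsf T$ and of $k^2(\sw-1)$ are $O(\Gamma)$. It follows that:
\begin{itemize}
\item[($*$)] $\mathsf e'-i\varsigma\beta l\,\mathsf e$ is a sum of terms obeying \eqref{ebound}, each with either an extra factor $\Gamma$ on the left or right, or with $\varrho$ in place of $\epsilon$.
\end{itemize}

\textbf{Step 3. Resonant blocks.} The blocks with $\tau=\tau'=\varsigma$ sum to an error, by Lemma \ref{null} and the proof of \eqref{ebound}.

If $\tau=\tau'$ and $\varsigma=0$, then $\mathsf e=i\beta\tau k[\sw,\mathsf m]$. We have $|\arctan s-\arctan s'|\lesssim|s-s'|(\la s\ra^{-1}+\la s'\ra^{-1})$. So the Fourier kernel of $\mathsf e$ is bounded by a multiple of
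\[
\big(\sK(k,\ell)+\sK(k,\ell')\big)\,|\ell-\ell'|\,|\widehat{c^0}(\ell-\ell')|.
\]
Since $\|c^0\|_{H^2}\lesssim\epsilon$, these blocks also sum to an error.

\textbf{Step 4. Nonresonant blocks.} For each remaining block put $\Phi=\varsigma l+\tau'k'-\tau k$. If $\tau\ne\tau'$, then $|\Phi|$ equals $2|k|$ or $2|k'|$. If $\tau=\tau'=-\varsigma$, then $|\Phi|=2|l|\ge2$.

Let $S_2$ be the sum of the blocks $\mathsf s=-\mathsf e/(i\beta\Phi)$. It is symmetric, because $\Phi$ changes sign when $(k,\tau)$ and $(k',\tau')$ are exchanged. By \eqref{ebound},
\[
\|\mathsf s\|\lesssim\epsilon\la l\ra^{-n}|k|^{-1}.
\]
The commutators of $\mathsf s$ obey the same bound, so $S_2\in\Op(\epsilon)$. Moreover $\|S_2\cA_1\|\lesssim\epsilon^2$. The blocks of $S_2'+2\Re(S_2\beta\sigma\p_x)$ are
\[
\mathsf s'+i\beta(\tau'k'-\tau k)\mathsf s=-\mathsf e+(\mathsf s'-i\varsigma\beta l\,\mathsf s).
\]
The first term cancels \eqref{block}. By ($*$), the second sums to an error, since $\Gamma/|k|=\sK$.
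\end{proof}

\subsection{Proof of Proposition \ref{linear}}
Let $\Theta=\max\{1,(\lambda/\kappa)^{1/4}\kappa^{-1/6}\}$. Condition \eqref{small} gives
\begin{equation}\label{Theta}
\Theta\epsilon\le\epsilon_0(\lambda/\kappa)^{1/2},\qquad\epsilon/\Theta\le\epsilon_0\kappa^{1/3}.
\end{equation}
Put $\mathsf W=|\p_x|^{-1/2}P_{\ne}+\Theta P_0$ and $f=\mathsf Wa$. Extend $S$ and $S_0$ by the identity on the zero mode, and define
\[
\mathfrak E=\la Sf,f\ra+\|\zeta_0\|^2\approx\|f\|^2+\|\zeta_0\|^2,\qquad\mathfrak D=\nu\|\nabla f_1\|^2+\mu\|\nabla f_2\|^2.
\]
We estimate the contributions to $\frac d{dt}\mathfrak E$.

The ideal part of \eqref{aeq} does not change $a_0$. It contributes at most $C\varrho\,\mathfrak E$ by Lemma \ref{sym}, apart from the forcing of $a_{\ne}$ by $a_0$. By \eqref{decay}, this forcing contributes at most
\[
C\epsilon\|a_0\|\|f\|\lesssim(\epsilon/\Theta)\mathfrak E.
\]

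The first term of \eqref{diss}, paired with $S_0f$, gives at most
\[
-c_1\mathfrak D+C\kappa^{1/2}\mathfrak D^{1/2}\mathfrak E^{1/2},\qquad c_1>0.
\]
Here, in the term containing $\mathsf b$, we put the derivative on the component whose diffusion coefficient is $\kappa$.

For all other pairings in $\la\mathsf W\mathcal D,Sf\ra$, we use $S-S_0\in\Op(\epsilon)$ and
\[
\|\mathsf W\Op(\rho)\mathsf W^{-1}\|\lesssim\Theta\rho,\qquad\|\nabla Sf\|\lesssim\|\nabla f\|+t\|f\|.
\]
Integrating by parts in the second-order terms and using \eqref{Theta}, we bound them by a multiple of
\[
\Theta\epsilon\big((\kappa\mathfrak D)^{1/2}+\kappa t\,\mathfrak E^{1/2}\big)\big((\mathfrak D/\lambda)^{1/2}+t\,\mathfrak E^{1/2}\big)\lesssim\epsilon_0(\mathfrak D+\kappa t^2\mathfrak E).
\]

Finally, \eqref{Jdot} and \eqref{decay} give $\|\p_t\zeta_0\|\lesssim(\kappa\mathfrak D)^{1/2}+\kappa\epsilon t\,\mathfrak E^{1/2}$. For $\epsilon_0$ small we conclude that
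\[
\frac d{dt}\mathfrak E+\frac{c_1}2\mathfrak D\lesssim(\varrho+\epsilon_0\kappa^{1/3}+\epsilon_0\kappa t^2+\kappa)\,\mathfrak E.
\]
The bracket has integral $\lesssim\epsilon_0L+1$ over $[t_0,T]$. Decreasing $\epsilon_0$, we obtain
\[
\sup_{[t_1,T]}\mathfrak E+\int_{t_1}^T\mathfrak D\,dt\lesssim\kappa^{-1}\mathfrak E(t_1).
\]
Now $\|a\|^2+\|\zeta_0\|^2\lesssim\lambda^{-1}\mathfrak D+\mathfrak E$ and $\Theta\le\kappa^{-1/6}$. The proposition follows from \eqref{equiv}.\qed

\section{Nonlinear Estimates}
We return to the coordinates $(x,y)$ and treat the intervals $[0,t_0]$, $[t_0,T]$ and $[T,\infty)$ in turn. Local well-posedness for $\nu,\mu>0$ is standard, so we only prove a priori bounds.

\subsection{Short and long times}
The following two lemmas are proved in the appendix.

\begin{lemma}\label{short}
For $0\le t\le t_0$, we have $\|(u,b)(t,x+yt,y)\|_{H^N}\lesssim\epsilon$.
\end{lemma}

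\begin{lemma}\label{long}
There are $C_m,c_0>0$, with $C_m$ depending only on $m$, such that the following holds for all $0<\nu,\mu\le1$. Suppose that $(u,b)(t_1)=\bar z+z^{in}$, where $\bar z$ is a pair of horizontal fields depending only on $y$, and
\[
\|\bar z\|_{H^{m+11}}\le c_0,\qquad\|z^{in}\|_{H^m}\le c_0\lambda^{2C_m}.
\]
Then for $t\ge t_1$,
\[
\|(u_0,b_0)\|_{H^m}+e^{\lambda^{1/3}(t-t_1)/2}\|(u_{\ne},b_{\ne})\|_{H^m}\lesssim\|\bar z\|_{H^m}+\lambda^{-C_m}\|z^{in}\|_{H^m},
\]
and the term $\|\bar z\|_{H^m}$ can be omitted in the bound for $(u_{\ne},b_{\ne})$.
\end{lemma}

\subsection{The approximate solution}
Take $\bar u=y+u_0^1(t_0)$ and $\bar b=\beta+b_0^1(t_0)$. Let $\phi$ be the flux function of the true solution, normalized by $\phi_0(t_0)=\bar\phi$ and $R_\phi=0$. For an approximate solution, let $R_u$ be the Leray projection of the residual in the momentum equation.

\begin{proposition}\label{approx}
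There is an admissible pair $(U^a,\phi^a)$ on $[t_0,T]$ with these properties.
\begin{itemize}
\item[(i)] Its residuals satisfy $\|(R_u,R_\phi)\|_{\cX^m}\lesssim\epsilon\lambda^M$, and $\|(U-U^a,\phi-\phi^a)(t_0)\|_{\cX^m}\lesssim\epsilon\lambda^M$.
\item[(ii)] The corresponding perturbation $(u^a,b^a)$ satisfies \eqref{est} on $[t_0,T]$.
\item[(iii)] $\|(u^a,b^a)(T)-\bar z\|_{H^m}\lesssim\epsilon\lambda^M$ for some $\bar z$ as in Lemma \ref{long} with $\|\bar z\|_{H^{m+11}}\lesssim\epsilon$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\bar Z^\pm=\bar u\pm\bar b$, $D^\pm=\p_t+\bar Z^\mp\p_x$ and $\kappa_\pm=(\nu\pm\mu)/2$. For $U\pm B=\bar Z^\pm e_1+z^\pm$, the residuals of \eqref{mhd} in Els\"asser form, without the pressure, are
\[
\mathcal N^\pm(z)=D^\pm z^\pm+z^{\mp,2}\p_y\bar Z^\pm e_1+z^\mp\cdot\nabla z^\pm-\kappa_+\Delta(\bar Z^\pm e_1+z^\pm)-\kappa_-\Delta(\bar Z^\mp e_1+z^\mp).
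\]

\textbf{Step 1. Profiles.} A profile is a function $f(t,y,\vartheta_+,\vartheta_-)$, periodic in $\vartheta_\pm$, which we evaluate at $\vartheta_\pm=x-t\bar Z^\mp(y)$. Denote its partial derivatives by $f_t$, $f_y$, $\p_\pm f$. The physical derivatives act on profiles by
\begin{gather*}
\p_x=\p_++\p_-,\qquad D^\pm f=f_t\mp2\bar b\,\p_\mp f,\\
\p_Yf:=(\p_y+t\p_x)f=f_y-t\sum_\pm(\p_y\bar Z^\mp-1)\p_\pm f.
\end{gather*}
Write $f=O(\rho)$ if $f$ and its iterated profile derivatives $f\mapsto tf_t$ are $\lesssim\rho(t)$ in $H^n(\mathbb R\times\mathbb T^2)$. Then $t^{-1}\p_Y$ gains the factor
\[
\theta=t^{-1}+\epsilon,\qquad\text{where}\quad\theta\le2t_0^{-1},\quad\kappa^{1/6}\theta\lessapprox t^{-1}.
\]
Let $(k_+,k_-)$ be dual to $(\vartheta_+,\vartheta_-)$ and $k=k_++k_-$. Then $f_0$ consists of the modes with $k=0$.

For a scalar profile $w$ and a vector profile $R$, set
\[
\cV w=\big(w-t^{-1}\p_Y\p_x^{-1}w_{\ne},\ t^{-1}w_{\ne}\big),\qquad\mathcal KR=R^1-t^{-1}\p_Y\p_x^{-1}R^1_{\ne}+t^{-1}R^2_{\ne}.
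\]
Equivalently,
\[
\cV w=w_0e_1-t^{-1}\nabla^\perp\p_x^{-1}w_{\ne},\qquad\mathcal KR=R_0^1-t^{-1}\p_x^{-1}\nabla^\perp\cdot R_{\ne}.
\]
So $\cV w$ is divergence free, and $\mathcal KR$ determines the Leray projection of $R$. We look for $w=(w^+,w^-)$ making $\cE^\pm(w)=\mathcal K\mathcal N^\pm(\cV w)$ small.

Let $E=e^{-\kappa t^3/12}$. The modes of a profile with superscript $\pm$ fall into four classes.
\[
\begin{array}{c|l|l|l|l}
i&\text{modes}&\rho_i&\rho_i^*&\mathcal Pw^\pm\\\hline
1&k\ne0,\ k_\mp=0&E&\rho_1/t&w^\pm_t-\kappa_+t^2\p_x^2w^\pm\\
2&k\ne0,\ k_\mp\ne0&t_0^{1/2}t^{-1}E&\rho_2&\mp2\bar b\,\p_\mp w^\pm\\
3&k=0,\ k_\mp\ne0&\kappa^{1/6}t_0^{-1/2}E&\rho_3&\mp2\bar b\,\p_\mp w^\pm\\
4&k_+=k_-=0&\kappa^{1/6}t_0^{-1/4}&\rho_4/t&w^\pm_t
\end{array}
\]
Let $[w]$ be the least constant such that the part of $w$ in class $i$ is $O([w]\rho_i)$ for each $i$. Define $[\,\cdot\,]_*$ in the same way with $\rho_i^*$. We invert $\mathcal P$ by division in classes 2 and 3, and by integration from $t_0$ in classes 1 and 4. Since $\kappa_+\ge\kappa/2$, we have $[\mathcal P^{-1}R]\lessapprox[R]_*$.

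\textbf{Step 2. The remaining terms.} Write $\cE(w)=\cE_0+\mathcal Pw+\cE_1w+\cE_2(w,w)$, with $\cE_0$ constant, $\cE_1$ linear and $\cE_2$ bilinear. We claim that
\begin{equation}\label{gain}
[\cE_0]_*\lessapprox t_0^{-1/4}\epsilon,\quad[\cE_1w]_*\lessapprox t_0^{-1/4}[w],\quad\kappa^{1/6}[\cE_2(w,\tilde w)]_*\lessapprox t_0^{-1/4}[w][\tilde w].
\end{equation}
In this step, powers of $L$ are ignored. The first bound holds because $\cE_0=O(\kappa\epsilon)$ lies in class 4.

The linear terms preserve $(k_+,k_-)$. We have $\mathcal{KV}=1+O(\theta)$ and $\Delta=t^2\p_x^2+O(t^2\theta)$. A profile time derivative gains $t^{-1}$, and $\kappa t^2\lessapprox t^{-1}$. Hence the terms of $\cE_1^\pm w$ containing $w^\pm$ gain $\theta/t$ in class 1, $\theta$ in classes 2 and 3, and $\kappa$ in class 4.

The terms containing $w^\mp$ gain $t^{-1}$, and $\kappa$ in class 4. They send class 1 into class 2, send class 2 into classes 1 and 2, and preserve classes 3 and 4. Since $\rho_1/t=t_0^{-1/2}\rho_2$ and $\rho_2\le t_0^{-1/2}\rho_1$, the second bound follows.

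For the third, let $[w]=[\tilde w]=1$. We have $\cE_2^\pm(w,\tilde w)=\mathcal K(\cV w^\mp\cdot\nabla\cV\tilde w^\pm)$, and
\begin{equation}\label{transport}
\cV w\cdot\nabla=w_0\p_x+t^{-1}\big(w_{\ne}\p_Y-(\p_Y\p_x^{-1}w_{\ne})\p_x\big).
\end{equation}
The first term of \eqref{transport} produces only modes with $k\ne0$, of size $O(\rho_4E)$. This suffices, since $\kappa^{1/6}\rho_4\lessapprox t_0^{-1/4}/t$.

The second term of \eqref{transport} produces $O(\theta E)$, which suffices in classes 2 and 3. Class 1 of $w^\mp$, multiplied by class 1 or 4 of $\tilde w^\pm$, has $k_\mp\ne0$. So an output in class 1 involves a factor in class 2 or 3, and is $O(\theta t_0^{-1/2}E)$. An output in class 4 involves a factor in class 2, and is $O(\theta\rho_2)$. Both satisfy \eqref{gain}.

\textbf{Step 3. Iteration.} For a pair $d=(d^+,d^-)$ of divergence-free fields at time $t_0$, let
\[
|d|=\|d_{\ne}\|_{H^n}+\rho_4^{-1}\|d_0\|_{H^n},
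\]
with norms taken in the variables $(x-t_0y,y)$. Since $\epsilon t_0\le1$, the phases $\vartheta_\pm$ differ from $x-t_0y$ by functions of $y$ with bounded derivatives.

Let $\mathcal Id$ be the solution of $\mathcal Pw=0$ in classes 1 and 4 whose value at $t_0$ is the horizontal component of $d$. Then $[\mathcal Id]\lesssim|d|$. There is no logarithm here, because the decay in class 1 is at least $E^2$. By incompressibility,
\[
d-\cV\mathcal Id(t_0)=t_0^{-1}\p_Y\p_x^{-1}d_{\ne}.
\]
Only classes 2 and 3 contribute to $\mathcal P^{-1}R$ at time $t_0$, so $|\cV\mathcal P^{-1}R(t_0)|\lesssim t_0^{-1/4}[R]_*$.

With $z$ the true solution, define $w_{(0)}=0$ and
\[
d_{(i)}=z(t_0)-\cV w_{(i)}(t_0),\qquad w_{(i+1)}=w_{(i)}+\delta_i,\qquad\delta_i=\mathcal Id_{(i)}-\mathcal P^{-1}\cE(w_{(i)}).
\]
Then
\[
\cE(w_{(i+1)})=\cE_1\delta_i+\cE_2(\delta_i,w_{(i+1)})+\cE_2(w_{(i)},\delta_i).
\]
The field $z(t_0)$ has zero mean, so $|d_{(0)}|\lesssim\epsilon$ by Lemma \ref{short}. Induction using \eqref{gain} and $\epsilon\le\kappa^{1/6}$ gives
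\[
[w_{(i)}]\lesssim\epsilon,\qquad[\cE(w_{(i)})]_*+|d_{(i)}|\lessapprox\epsilon t_0^{-i/4}.
\]
A physical derivative costs at most $T$, and $t_0^{-1/4}\le\lambda^{1/(80K)}$. After finitely many steps we therefore reach a profile $w$ whose residual and initial mismatch are \emph{negligible}. By this we mean that they are $\lesssim\epsilon\lambda^M$ in $L^2\cap L^\infty$, with all the derivatives we need and with any fixed power of $T$ to spare.

\textbf{Step 4. The flux function.} Put $U^a=\bar ue_1+\frac12\cV(w^++w^-)$ and
\[
\varphi^a_{\ne}=-\tfrac1{2t}\p_x^{-1}(w^+-w^-)_{\ne},\qquad b^\flat=\bar b+\tfrac12(w^+-w^-)_0.
\]
Define $\phi^a=\bar\phi+\varphi_0^a+\varphi^a_{\ne}$, where, in physical variables,
\[
\varphi_0^a(t)=\int_{t_0}^t\big(\mu\p_yb^\flat-(U^a_{\ne}\cdot\nabla\varphi^a_{\ne})_0\big)\,d\tau.
\]
The mean induction residual is
\[
\p_tb^\flat+\p_y(U^a_{\ne}\cdot\nabla\varphi^a_{\ne})_0-\mu\p_y^2b^\flat=\tfrac12(\cE^+-\cE^-)_0.
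\]
Hence $\bar b+\p_y\varphi_0^a-b^\flat$ is negligible. So, up to a negligible horizontal field depending only on $(t,y)$,
\[
U^a\pm\nabla^\perp\phi^a=\bar Z^\pm e_1+\cV w^\pm.
\]
The residual of the induction equation is $\nabla^\perp R_\phi$, which controls $(R_\phi)_{\ne}$. The mean of $R_\phi$ is $\mu\p_y(b^\flat-\bar b-\p_y\varphi^a_0)$. This proves (i) and (H3).

A profile that is $O(\rho)$ evaluates to a function in $\cS(\rho)$. By \eqref{transport}, the integrand defining $\varphi_0^a$ is $O(\kappa\epsilon t+\epsilon^2\theta/t)$, so $\varphi^a_0\in\cS(\epsilon\kappa^{1/6})$. Now (H2) follows from the formula for $\cV$.

For (H1), let $W^\pm$ be the part of $w^\pm$ in class 1. The other classes and $t^{-1}\p_Y\p_x^{-1}w_{\ne}$ are $O(\varrho)$. Also $D^\pm W^\pm=O(\epsilon/t)$ and $\bar b-\beta=O(\epsilon)$. This gives (H1).

Classes 1--3 carry the factor $E\lesssim e^{-\lambda^{1/3}t}$, and $\p_Y$ costs $1+\epsilon t$ on them. Class 4 is a function of $(t,y)$ of size $\lesssim\epsilon$ in $H^n$. Together with $\rho_3(1+\epsilon t)\lesssim1$, this gives (ii). Finally $E(T)=\kappa^{A/12}\le\lambda^MT^{-m}$, which gives (iii).
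\end{proof}

\subsection{Conclusion of the bootstrap argument}
\begin{proof}[Proof of Theorem \ref{main}]
If $\kappa\ge\kappa_0$, then $\lambda\ge\kappa_0^K$. The theorem then follows from Lemma \ref{long} with $t_1=0$ and $\bar z=0$. So let $\kappa\le\kappa_0$.

On $[0,t_0]$, \eqref{est} follows from Lemma \ref{short} and the identity $t\p_xu^2=\p_xu^1+(\p_y+t\p_x)u^2$, which also holds for $b$.

On $[t_0,T]$, let $\mathbf r=(v,\varphi)=(U-U^a,\phi-\phi^a)$. It solves \eqref{lin} around $(U^a,\phi^a)$, with the source
\[
\mathbf F=\big(\mathbb P(\nabla^\perp\varphi\cdot\nabla\nabla^\perp\varphi-v\cdot\nabla v)-R_u,\ -v\cdot\nabla\varphi-R_\phi\big),
\]
where $\mathbb P$ is the Leray projection. Since $m\ge2$,
\[
\|\mathbf F\|_{\cX^{m-1}}\lesssim\|\mathbf r\|_{\cX^m}^2+\epsilon\lambda^M.
\]
The fields $\nabla U^a$ and $B^a$ are $\lesssim T^{m+2}$ in $W^{m+1,\infty}$. We use the usual energy estimate, and absorb intermediate norms into the dissipation by interpolation. This gives
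\[
\frac d{dt}\|\mathbf r\|_{\cX^m}^2\lesssim\lambda^{-C}\big(\|\mathbf r\|_{\cX^0}^2+\|\mathbf F\|_{\cX^{m-1}}^2\big),
\]
where exponents denoted by $C$ depend only on $m$. Proposition \ref{linear} and Duhamel's formula give
\[
\|\mathbf r\|_{L^2(t_0,t;\cX^0)}\lesssim\lambda^{-3}\big(\|\mathbf r(t_0)\|_{\cX^0}+\|\mathbf F\|_{L^1(t_0,t;\cX^0)}\big).
\]
Thus $X(t)=\sup_{[t_0,t]}\|\mathbf r\|_{\cX^m}$ satisfies $X\lesssim\lambda^{-C}(\epsilon\lambda^M+X^2)$. If $M\ge2C$ and $\epsilon_0$ is small, continuity yields
\[
X(T)\lesssim\epsilon\lambda^{M-C}.
\]
We have $T\le\lambda^{-1/2}$ and $e^{\lambda^{1/3}T}\lesssim\lambda^{-1}$. So for $M$ large, \eqref{est} on $[t_0,T]$ follows from Proposition \ref{approx}(ii).

By Proposition \ref{approx}(iii), Lemma \ref{long} applies at $t_1=T$, with $\|z^{in}\|_{H^m}\lesssim\epsilon\lambda^{M-C}$. For $t\ge T$ it gives
\[
\|(u_0,b_0)\|_{H^m}\lesssim\epsilon,\qquad\|(u_{\ne},b_{\ne})\|_{H^m}\lesssim\epsilon\lambda^{M-C-C_m-1}e^{-\lambda^{1/3}t/2}.
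\]
For $M$ large in terms of $m$, the last quantity is $\lesssim\epsilon\la t\ra^{-m}e^{-\lambda^{1/3}t/4}$. This proves \eqref{est}.
\end{proof}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{short}]
Use the variables $(x-ty,y)$, with frequencies $(k,\eta)$. Let $\ell=\eta-kt$ and $\xi=(k,\ell)$. For $k\ne0$, let $\mathsf u,\mathsf h$ be the components of $\hat u,\hat b$ along $(\ell,-k)/|\xi|$. The linear part of the system is
\[
\p_t\mathsf u=-s\Gamma^2\mathsf u+i\beta k\mathsf h-\nu|\xi|^2\mathsf u,\qquad\p_t\mathsf h=s\Gamma^2\mathsf h+i\beta k\mathsf u-\mu|\xi|^2\mathsf h.
\]
As in \cite{K24}, correct the velocity by setting $\mathsf v=\mathsf u+s\Gamma^2\mathsf h/(i\beta k)$. Then
\[
\p_t\mathsf h=i\beta k\mathsf v-\mu|\xi|^2\mathsf h,\qquad\p_t\mathsf v=\Big(i\beta k+\frac{\Gamma^4}{i\beta k}\Big)\mathsf h-\nu|\xi|^2\mathsf v+O(\kappa|\xi|)\mathsf h.
\]
Let $\Lambda=\exp\big(-\int_0^t\Gamma^4/(\beta|k|)\,d\tau\big)\approx1$, and define
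\[
\mathfrak E=\sum_k\int\la k,\eta\ra^{2N}\Lambda\,(|\mathsf v|^2+|\mathsf h|^2)\,d\eta,
\]
using the uncorrected energy for $k=0$. This is equivalent to the squared $H^N$ norm. The linear terms contribute at most $C\kappa\mathfrak E$, since the cross term $O(\kappa|\xi|)$ is absorbed by the larger of the two dissipations.

We have $|s\Gamma^2/k|\le|\xi|^{-1}$ and $|1-\Lambda|\lesssim\la t\ra^2|\xi|^{-1}$. So $\mathfrak E$ differs from the squared $H^N$ norm by a form with symbol $O(\la t\ra^2|\xi|^{-1})$. The nonlinear terms are in divergence form, so they contribute $O(\la t\ra^2\mathfrak E^{3/2})$ to this correction. They contribute $O(\la t\ra\mathfrak E^{3/2})$ to the $H^N$ norm, by the usual commutator estimate. Thus
\[
\frac d{dt}\mathfrak E\lesssim\kappa\mathfrak E+\la t\ra^2\mathfrak E^{3/2}.
\]
Since $\epsilon t_0^3\le\epsilon_0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{long}]
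Take $t_1=0$. Let $\bar z(t)$ evolve by the heat equations with coefficients $\nu$ and $\mu$; this is an exact solution. Put $z=(u,b)-\bar z(t)$. Define
\[
\rho(s)=\frac4{\la s\ra(1+\lambda\la s\ra^3)},\qquad\Lambda(s)=\exp\Big(-\int_{-\infty}^s\rho\Big),\qquad\mathsf d=\rho+\lambda\la s\ra^2.
\]
Then $\lambda^3\lesssim\Lambda\le1$. Since $4/(1+x)+x\ge3$ for $x\ge0$, we have $\mathsf d\ge3\Gamma$. Hence $\mathsf d^3\ge9\lambda$, and $\mathsf d\ge2\lambda^{1/3}$. From $\rho\le4\Gamma$ we get
\[
\frac{\Lambda(s)}{\Lambda(s')}\lesssim\la s-s'\ra^8,\qquad\Big|\frac{\Lambda(s)}{\Lambda(s')}-1\Big|\lesssim|s-s'|\la s-s'\ra^9\big(\Gamma(s)\Gamma(s')\big)^{1/2}.
\]

Let $\mathbf F$ denote the terms quadratic in $z$, and compute $\frac12\frac d{dt}\|\Lambda z_{\ne}\|^2$. The Couette transport and the dissipation give at most $-\|\mathsf d^{1/2}\Lambda z_{\ne}\|^2$. The terms $u^2e_1$ and $b^2e_1$ give at most $\|\Gamma^{1/2}\Lambda z_{\ne}\|^2$.

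In Els\"asser form, the terms containing $\bar z$ are $\bar z^\mp\p_xz^\pm$ and $z^{\mp,2}\p_y\bar z^\pm e_1$. For the first, only the commutator with $\Lambda$ contributes, and $|k||s-s'|=|\ell-\ell'|$. For the second we use $|\hat z^2|=\Gamma|\hat z|$. By the bounds on $\Lambda$, together they give at most
\[
C\|\bar z\|_{H^{11}}\|\Gamma^{1/2}\Lambda z_{\ne}\|^2.
\]
For $c_0$ small, we obtain
\[
\frac d{dt}\|\Lambda z_{\ne}\|+\lambda^{1/3}\|\Lambda z_{\ne}\|\le\|\mathbf F_{\ne}\|.
\]
The usual energy estimates and interpolation also give, with $C=C(m)$,
\begin{align*}
\frac d{dt}\|z_{\ne}\|_{H^m}^2+2\|z_{\ne}\|_{H^m}^2&\lesssim\lambda^{-C}\big(\|z_{\ne}\|^2+\|\mathbf F_{\ne}\|_{H^{m-1}}^2\big),\\
\frac d{dt}\|z_0\|_{H^m}^2&\lesssim\lambda^{-1}\|\mathbf F_0\|_{H^{m-1}}^2+\|\mathbf F_0\|\|z_0\|.
\end{align*}
Zero modes do not interact with each other, so $\|\mathbf F\|_{H^{m-1}}\lesssim\|z\|_{H^m}\|z_{\ne}\|_{H^m}$. Therefore
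\[
X(t)=\sup_{\tau\le t}\big(\|z_0\|_{H^m}+e^{\lambda^{1/3}\tau/2}\|z_{\ne}\|_{H^m}\big)
\]
satisfies $X\lesssim\lambda^{-C_m}(\|z^{in}\|_{H^m}+X^2)$ for some $C_m$. By continuity, $X\lesssim\lambda^{-C_m}\|z^{in}\|_{H^m}$, which proves the lemma.
\end{proof}

\end{document}
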